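\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tw}[2]{{}^{#1}\!#2}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
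\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Equivariantly multiplicative forms]{Pfister forms, norm groups, and equivariant multiplicativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize equivariantly multiplicative quadratic forms and prove that they are closed under tensor products, answering two questions of Hassett and Tschinkel. For generically free actions, stably Pfister forms are equivariantly multiplicative in rank at most eight. This fails in every rank $2^n\ge 16$.
\end{abstract}

\maketitle

\section{Introduction}

An anisotropic Pfister form over a field can be recognized by its shape, by the composition formula it satisfies, or, up to a scalar, by its splitting over its own function field. Much of the birational theory of quadrics rests on the agreement of these descriptions; see \cite{Pfister,Lam}. The scalar is harmless over a field, since one may rescale. In the presence of a group action only rescaling by characters is available, and the descriptions need not agree.

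Let $k$ be algebraically closed of characteristic zero, $G$ a finite group, $(V,q)$ a non-degenerate $G$-invariant quadratic form over $k$, and $X=\{q=0\}\subset\bP(V)$. Hassett and Tschinkel \cite{HT} introduced two analogs of Pfister forms. The form is \emph{stably Pfister} if its twist over $k(U)^G$, for a faithful representation $U$, is a scalar multiple of a Pfister form. It is \emph{equivariantly multiplicative} if there is an equivariant rational map
$$
\tau:V\dashrightarrow \GO(V,q),\qquad q(\tau(v)w)=q(v)q(w),
$$
where $G$ acts on similitudes by conjugation. We call it \emph{stably hyperbolic} if the twist over $k(U)^G$ is hyperbolic.

In \cite[\S 9]{HT}, multiplicativity is shown to pass to twists and, for generically free actions, to yield a rational map from $X$ to the variety of maximal isotropic subspaces. It survives tensoring with the regular representation of $C_2$ when $\tau$ is odd. It fails for binary forms under dihedral groups containing $-1$. Two questions are left open: how far stably Pfister forms are multiplicative \cite[Question~9.3]{HT}, and whether multiplicative forms are closed under tensor products \cite[Question~9.11]{HT}.

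We answer both. Multiplicativity depends only on the image of $G$, so we assume that $G\subset\OO(V,q)$. For $\dim(V)\ge3$, the action on $X$ is then generically free exactly when $-1\notin G$.

\begin{theo}\label{theo:main}
Let $G\subset \OO(V,q)$ be finite, with $2$-Sylow subgroup $G_2$.
\begin{enumerate}
\item The form is equivariantly multiplicative if and only if each of its twists is Pfister or hyperbolic. This holds for $G$ if and only if it holds for $G_2$.
\item If $-1\in G$, the form is equivariantly multiplicative if and only if it is stably hyperbolic.
\item Suppose that $-1\notin G$ and the form is stably Pfister. If $\dim(V)\le 8$, or if $G_2$ has nilpotency class at most two, then it is equivariantly multiplicative.
\item Both bounds are sharp. For every $n\ge4$, a group of order $2^{n+4}$ and class three acts generically freely on a stably Pfister quadric in $\bP^{2^n-1}$ that is defined by an invariant form, but by no equivariantly multiplicative one.
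\end{enumerate}
\end{theo}

\begin{theo}\label{theo:tensor}
If $(V,q)$ and $(W,r)$ are equivariantly multiplicative for $G$ and $H$, then $(V\otimes W,q\otimes r)$ is equivariantly multiplicative for $G\times H$.
\end{theo}

Parts (1) and (2) follow quickly from Pfister's theory and the twisting formalism of Duncan and Reichstein \cite{DR}. The main work is in (3) and (4). By (3), the obstruction in (4) vanishes on every subgroup of class at most two, so fixed points of abelian subgroups cannot detect it. We find it by $2$-descent on an elliptic curve over $k(\xi)$.

Section~\ref{sect:twist} fixes conventions on forms and their twists. The criterion for multiplicativity is in Section~\ref{sect:mult}, along with tensor products and maps to isotropic Grassmannians. Section~\ref{sect:free} proves the positive results for generically free actions. Section~\ref{sect:norm} treats norms from three quadratic extensions, and Section~\ref{sect:exam} uses these to construct the counterexamples.

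\section{Quadratic forms and their twists}
\label{sect:twist}

\subsection*{Background over fields}
All fields contain $k$, so $-1$ is a square, and all forms are non-degenerate. Write $D(\phi)$ for the set of non-zero values of $\phi$ and $\Sim(\phi)$ for its group of similarity factors. \emph{Pfister forms} are the products
$$\pf{a_1,\ldots,a_n}=\langle1,a_1\rangle\otimes\cdots\otimes\langle 1,a_n\rangle,$$
and \emph{general Pfister forms} are their scalar multiples. The quaternion algebra $Q=(a,b)$ has norm form $n_Q=\pf{a,b}$. We use the following facts \cite[Ch.~VI, VII, X]{Lam}.
\begin{itemize}
\item[(F1)] A Pfister form $\pi$ is anisotropic or hyperbolic, and $D(\pi)=\Sim(\pi)$. Hence a general Pfister form is Pfister if and only if it represents $1$, and a product of two of its non-zero values is a similarity factor.
\item[(F2)] (Pfister) The value of $\phi$ on a generic vector is a similarity factor, over the corresponding rational function field, if and only if $\phi$ is Pfister or hyperbolic.
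\item[(F3)] A form of rank at least three is hyperbolic over the function field of its quadric if and only if it is general Pfister or hyperbolic.
\item[(F4)] Witt indices are unchanged by purely transcendental extensions and (Springer) by extensions of odd degree.
\item[(F5)] (Springer) Given forms $\psi_\chi$ over $K$ indexed by $\chi\in\bF_2^r$, consider
$$\psi=\mathop{\perp}_{\chi}\, t^\chi\psi_\chi\quad\text{over}\quad K((t_1))\cdots((t_r)),$$
where $t^\chi$ is the monomial with exponents $\chi$. Then $\psi$ is anisotropic (resp.\ hyperbolic) if and only if all $\psi_\chi$ are. If $\psi$ is anisotropic, it determines the $\psi_\chi$, and it represents $1$ if and only if $\psi_0$ does.
\item[(F6)] (Subform theorem) Let $\theta$ and $\psi$ be anisotropic forms of rank at least three with a common non-zero value. If $\theta$ is hyperbolic over the function field of $\psi$, then $\psi$ is a subform of $\theta$.
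\end{itemize}

\subsection*{Generic twists}
For a $G$-torsor $T$ over a field $K$, write $\tw{T}{Y}$ for the twist of a quasi-projective $G$-variety $Y$ and $\tw{T}{q}$ for the twist of $q$. A quadratic character $\eta$ gives a square class $\eta(T)$, and the twist of $V\otimes\eta$ is $\eta(T)\cdot\tw{T}{q}$. If $G$ acts generically freely on $U$, then $\Spec k(U)$ is a torsor over $k(U)^G$, and rational points of the resulting twist of $Y$ are the equivariant rational maps $U\dashrightarrow Y$. When $U$ is a faithful representation we call this torsor \emph{generic}.

The next lemma is a variant of \cite[Prop.~8.1]{HT} and \cite[Th.~10.2]{DR}; see also \cite[\S2]{KT}.

\begin{lemm}\label{lemm:generic}
Consider one of the properties: being hyperbolic, representing $1$, being general Pfister. If a generic twist of $q$ has the property then every twist does. This happens for $G$ if and only if it happens for $G_2$.
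\end{lemm}
\begin{proof}
Each property persists under field extensions. Each descends along purely transcendental and odd-degree extensions, by (F4) applied to $\phi$, to $\phi\perp\langle1\rangle$, and, via (F3), to $\phi$ over its function field. Forms of rank at most two are always general Pfister.

For $T$ over $K$, the field $K(\tw{T}{U})$ is purely transcendental over $K$ by Hilbert's Theorem 90. Over this field $T$ is a base change of the generic torsor, which gives the first assertion. For the second, $k(U)^{G_2}/k(U)^G$ has odd degree, and over $k(U)^{G_2}$ the generic twists for $G$ and $G_2$ agree.
\end{proof}

\subsection*{Central twists}
Let $Z\simeq C_2^r$ be a central subgroup of $G$, with character group identified with $\bF_2^r$. Let $(V,q)=\perp_\chi (V_\chi,q_\chi)$ be the decomposition into eigenspaces. Combine a $G$-torsor $T$ over $K$ with the $Z$-torsor $(t_1,\ldots,t_r)$ via the homomorphism $Z\times G\ra G$. We find that
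\begin{equation}\label{eqn:central}
\mathop{\perp}_\chi\, t^\chi\cdot \tw{T}{q_\chi}
\end{equation}
is a twist of $q$ over $K((t_1))\cdots((t_r))$.

\section{Multiplicative forms}
\label{sect:mult}

\subsection*{The criterion}
The following contains parts (1) and (2) of Theorem~\ref{theo:main}.

\begin{prop}\label{prop:crit}
For finite $G\subset\OO(V,q)$, the following are equivalent:
\begin{itemize}
\item[(a)] $(V,q)$ is equivariantly multiplicative for $G$;
\item[(b)] every twist of $q$ is Pfister or hyperbolic;
\item[(c)] $(V,q)$ is stably hyperbolic, or it is stably Pfister and there is an equivariant rational map $V\dashrightarrow\{q=1\}$;
\item[(d)] $(V,q)$ is equivariantly multiplicative for $G_2$.
\end{itemize}
If $-1\in G$, they hold if and only if $(V,q)$ is stably hyperbolic.
\end{prop}
\begin{proof}
The twist of $\GO(V,q)$ by $T$ is $\GO(\tw{T}{q})$. Assuming (a), we twist $\tau$, as in \cite[\S9]{HT}, and apply (F2) to obtain (b).

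Assume (b). Since $V$ is faithful, we may take the generic torsor $T$ over $F=k(V)^G$. The identity map of $V$ is an $F$-point of $\tw{T}{V}$, at which $\tw{T}{q}$ takes the value $q(v)\in F^\times$. By (F1) this value is a similarity factor; for hyperbolic forms every scalar is one. An $F$-point of $\GO(\tw{T}{q})$ with multiplier $q(v)$ is precisely an equivariant map $\tau$ as in (a).

Conditions (c) and (d) are now equivalent to (b) by (F1) and Lemma~\ref{lemm:generic}.

Suppose that $-1\in G$ and (b) holds. By (\ref{eqn:central}), $t\cdot\tw{T}{q}$ is a twist over $K((t))$, so it represents $1$. By (F5) it is isotropic, hence hyperbolic, and so is $\tw{T}{q}$.
\end{proof}

\begin{rema}
The hyperbolic alternative is needed, and should be added to the conclusion of \cite[Prop.~9.2]{HT}. For a representation $W$ of any dimension, the hyperbolic form on $W\oplus W^\vee$ is multiplicative via $\tau(v)=q(v)\,\mathrm{id}_W\oplus\mathrm{id}_{W^\vee}$. Its rank need not be a power of two.
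\end{rema}

\begin{exam}
For any orthogonal representation $U$, the exterior algebra $\bigwedge^\bullet U$ is equivariantly multiplicative. Indeed, if $U$ twists to $\langle a_1,\ldots,a_n\rangle$ then $\bigwedge^\bullet U$ twists to $\pf{a_1,\ldots,a_n}$.
\end{exam}

\subsection*{Maximal isotropic subspaces}
Suppose that $-1\in G$ and put $\overline{G}=G/\{\pm1\}$. The obstruction to lifting a $\overline G$-torsor over $K$ to $G$ lies in $\rH^2(K,\mu_2)\subset\Br(K)$. It is the class of the twist of $\End(V)$, equivalently of the Brauer-Severi variety obtained from $\bP(V)$.

The next result removes the hypothesis of generic freeness from \cite[Prop.~9.4]{HT}, weakens that of multiplicativity, and gives the converse.

\begin{prop}
Let $\dim(V)=2m\ge4$, and let $\OGr(m,q)$ be the variety of maximal isotropic subspaces. There is an equivariant rational map $X\dashrightarrow\OGr(m,q)$ if and only if $(V,q)$ is stably Pfister or stably hyperbolic.
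\end{prop}
\begin{proof}
Given such a map, twist it by a generic torsor and apply (F3). Conversely, let $\overline G$ be the image of $G$ in $\PGL(V)$ and consider the $\overline G$-torsor $\Spec k(X)$ over $K=k(X)^{\overline G}$. The twist of $X$ has a $K$-point. Hence so does the twist of $\bP(V)$, and the torsor lifts to a $G$-torsor $T$. The form $\tw{T}{q}$ is isotropic, thus hyperbolic by Lemma~\ref{lemm:generic} and (F1). The resulting $K$-point of the twisted Grassmannian is the required map.
\end{proof}

\subsection*{Tensor products}
The group $G\times H$ may fail to act faithfully on $V\otimes W$, and torsors under its image need not lift. To handle this we use a theorem of Karpenko \cite[Th.~1.1]{Karp}: an orthogonal involution on a central simple algebra, in characteristic not two, is hyperbolic if it becomes so over the function field of the Brauer-Severi variety.

\begin{proof}[Proof of Theorem~\ref{theo:tensor}]
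Replace $G$ and $H$ by their images. If one of them does not contain $-1$, then $G\times H$ acts faithfully on $V\otimes W$. Each twist of $q\otimes r$ is then a tensor product of forms that are Pfister or hyperbolic, and Proposition~\ref{prop:crit} applies.

Otherwise $(V,q)$ is stably hyperbolic, and the image of $G\times H$ is its quotient by $(-1,-1)$. A torsor under this quotient induces torsors under $G/\{\pm1\}$ and $H/\{\pm1\}$. These twist $\End(V)$ and $\End(W)$ into algebras with orthogonal involution $(A,\sigma)$ and $(B,\sigma')$, and $\sigma\otimes\sigma'$ is adjoint to the twist of $q\otimes r$.

Over the function field of the Brauer-Severi variety of $A$, the first torsor lifts to $G$. There $\sigma$ is adjoint to a twist of $q$, so it is hyperbolic. By Karpenko's theorem $\sigma$ is hyperbolic, i.e., $\sigma(e)=1-e$ for an idempotent $e\in A$. The idempotent $e\otimes1$ shows that the twist of $q\otimes r$ is hyperbolic. Apply Proposition~\ref{prop:crit} again.
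\end{proof}

\section{Generically free actions}
\label{sect:free}

Here we prove Theorem~\ref{theo:main}(3). By Proposition~\ref{prop:crit} we may assume that $G$ is a $2$-group. Thus $-1\notin G$ and all twists of $q$ are general Pfister. Let $T$ be the generic torsor over $F=k(V)^G$. If $\tw{T}{q}$ is hyperbolic we are done, so assume it is anisotropic. We must show that it represents $1$.

\subsection*{Decomposition under the center}
There is no non-zero invariant isotropic subspace in $V$, so $q$ is non-degenerate on each irreducible subrepresentation. The center $Z$ of $G$ therefore acts on each of these by signs, and $Z\simeq C_2^r$. Decompose $V=\oplus V_\chi$ under $Z$.

\begin{lemm}\label{lemm:blocks}
For each $G$-torsor $S$, the forms $\tw{S}{q_\chi}$, $\chi\in\bF_2^r$, are either all hyperbolic, or all anisotropic and similar to each other. In particular, all $V_\chi$ have dimension $\dim(V)/|Z|$.
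\end{lemm}
\begin{proof}
The form $\psi=\perp t^\chi\cdot\tw{S}{q_\chi}$ of (\ref{eqn:central}) is general Pfister. By (F1) and (F5), the $\tw{S}{q_\chi}$ are all hyperbolic or all anisotropic. In the second case, take $c\in D(\tw{S}{q_\chi})$ and $c'\in D(\tw{S}{q_{\chi'}})$. Then $cc't^{\chi+\chi'}\in\Sim(\psi)$, so (F5) gives
$$cc'\cdot\tw{S}{q_\nu}\simeq\tw{S}{q_{\nu+\chi+\chi'}}\quad\text{for all }\nu.$$
Since $Z$ acts faithfully on $\bP(V)$, the sums $\chi+\chi'$ of characters occurring in $V$ generate $\bF_2^r$. This proves similarity. For the dimensions, take $S=T$.
\end{proof}

We will show that $\tw{T}{q_0}$ represents $1$.

\subsection*{Groups of class two}
Suppose that $G/Z$ is abelian. Then $V_0$ is a sum of quadratic characters of $G/Z$. If $\eta$ is one of them, then $\eta(T)\in D(\tw{T}{q_0})$.

For $g\in G$ and a character $\chi$ of $Z$, the function $\nu(h)=\chi(hgh^{-1}g^{-1})$ is a quadratic character of $G/Z$. The element $g$ defines an equivariant isometry $V_\chi\otimes\nu\ra V_\chi$. By Lemma~\ref{lemm:blocks},
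$$\nu(T)\in\Sim(\tw{T}{q_\chi})=\Sim(\tw{T}{q_0}).$$
The characters $\nu$ have common kernel $Z$, so they generate the character group of $G/Z$. Thus $\eta(T)$ is both a value and a similarity factor of $\tw{T}{q_0}$, which therefore represents $1$.

\subsection*{Rank at most eight}
We use induction on $|G|$ and may assume that $G$ is non-abelian. Then the common dimension of the $V_\chi$ is $2$ or $4$.

\emph{Dimension two.} Similar binary forms have the same discriminant, and $\Hom(G,\mu_2)$ injects into $F^\times/F^{\times2}$. So all $V_\chi$ have the same determinant character. Its kernel $A$ acts on each $V_\chi$ through $\SO_2$, hence is abelian of index two. An element $e\notin A$ acts on each $V_\chi$ by a reflection. Thus $e^2=1$ and $e$ inverts $A$, so $A[2]\subset Z$.

Choose coordinates with $q_0=xy$ in which $A$ acts by characters $(\alpha,\alpha^{-1})$ and $e$ exchanges $x$ and $y$. As $\alpha$ is trivial on $A[2]$, it is the square of a character $\beta$. Let $U$ be the plane on which $A$ acts by $(\beta,\beta^{-1})$ and $e$ exchanges the coordinates. Then
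$$U\dashrightarrow\{q_0=1\},\qquad (x,y)\mapsto(x/y,\,y/x),$$
is equivariant. Rational points are dense in $\tw{T}{U}$, so $\tw{T}{q_0}$ represents $1$.

\emph{Dimension four.} Now $\dim(V)=8$, $Z=\langle z\rangle$ has order two, and $V=V_0\oplus V_1$. A $2$-group with no normal subgroup isomorphic to $C_2^2$ is cyclic, dihedral, semidihedral or generalized quaternion \cite[Th.~5.4.10]{Gor}. Such a group has a faithful two-dimensional representation $U$. Forms of rank eight over $k(U)^G$ are isotropic by the Tsen-Lang theorem, which would make $q$ stably hyperbolic. Hence $G$ has a normal subgroup $B=\langle z,g\rangle\simeq C_2^2$. Its centralizer $H$ has index two; put $L=k(V)^H$.

Decompose $V_0=V'\oplus V''$ and $V_1=W\oplus W'$ into the $+1$ and $-1$ eigenspaces of $g$. The first two are $G$-stable, while $G\setminus H$ exchanges $W$ and $W'$. Let $q',q''$ be the twists of $V',V''$ over $F$, and $\omega$ the twist of $W$ over $L$. The group $B$ acts on $W\oplus W'$ by independent signs and on $V''$ by their product, and its twist is the Weil restriction $R_{L/F}\mu_2$. Modifying $T$ by $\ell\in L^\times/L^{\times2}=\rH^1(F,\tw{T}{B})$ gives a $G$-torsor for which $q_0$ and $q_1$ twist to
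$$q'\perp \Nm_{L/F}(\ell)\,q''\qquad\text{and}\qquad\tr_{L/F}(\ell\,\omega).$$
Choose $\ell$ so that $\ell\omega$ represents a non-zero element of trace zero, and put $u=\Nm_{L/F}(\ell)$. The second form is then isotropic, so the first is hyperbolic by Lemma~\ref{lemm:blocks}. Since $q'$ and $q''$ are anisotropic, $q''\simeq uq'$. In particular $q'$ is binary, say $q'=c\pf{d}$, and
$$\tw{T}{q_0}\simeq c\,\pf{d,u}.$$

Over $L$ the torsor $T$ reduces to $H$, in which $B$ is central with fixed space $V'$. By induction the form (\ref{eqn:central}) for $B\subset H$ is Pfister. Whether it is anisotropic or hyperbolic, (F5) shows that $q'_L$ represents $1$. Thus $L$ splits the quaternion algebra $(c,d)$, and so $u$ is one of its reduced norms. Therefore $\pf{c,d,u}$ is hyperbolic, and $\tw{T}{q_0}\simeq\pf{d,u}$ represents $1$. This completes the proof of Theorem~\ref{theo:main}(3). \qed

\medskip

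In small rank we obtain a classification. For $G\subset\SO(V,q)$ with $\dim(V)$ even, the \emph{Clifford invariant} of \cite[\S5]{HT} is the class in $\rH^2(G,k^\times)$ of a projective half-spin representation.

\begin{coro}
Assume that $3\le\dim(V)\le8$ and $G$ acts generically freely on $X$. Then $(V,q)$ is equivariantly multiplicative if and only if $G\subset\SO(V,q)$ and either $\dim(V)=4$, or $\dim(V)\in\{6,8\}$ and the Clifford invariant vanishes.
\end{coro}
\begin{proof}
By parts (1) and (3) of Theorem~\ref{theo:main}, the condition is that the generic twist be general Pfister or hyperbolic. This excludes odd rank. In rank four it means trivial discriminant. In ranks six and eight it means trivial discriminant and Clifford invariant, by the theorems of Merkurjev and Arason-Pfister \cite[Ch.~V, X]{Lam}. Finally, $\rH^2(G,k^\times)\ra\Br(k(V)^G)$ is injective, because $k(V)^\times/k^\times$ is a permutation module.
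\end{proof}

\section{Norms from quadratic extensions}
\label{sect:norm}

Given a field $E$ and $d_1,d_2,d_3\in E^\times$, independent modulo squares, let $N_i\subset E^\times$ be the group of norms from $E(\sqrt{d_i})$.

\subsection*{An elliptic curve}

\begin{prop}\label{prop:three}
Let $E=k(\xi,x)$ and
$$d_1=x-1,\quad d_2=x-\xi^2,\quad d_3=xd_1d_2,\quad f=x(x+\xi).$$
Then $f\notin N_1N_2N_3$.
\end{prop}
\begin{proof}
Let $C$ be the elliptic curve $y^2=d_3$ over $\kappa=k(\xi)$, so that $\kappa(C)=E(\sqrt{d_3})$. For a non-zero element $a$ of a finite extension $\kappa'/\kappa$, let $\epsilon(a)\in\bZ/2\bZ$ be the sum of its orders at all places of $\kappa'$ above $\xi=1$ and $\xi=-1$. Since $k$ is algebraically closed, this equals $\epsilon(\Nm_{\kappa'/\kappa}a)$.

The function $d_1$ has even order at each closed point $R\in C$. After division by a square it has a value $\delta(R)\in\kappa(R)^\times/\kappa(R)^{\times2}$. Weil reciprocity \cite[\S7.4]{GS} gives
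\begin{equation}\label{eqn:weil}
\sum_R\ord_R(h)\,\epsilon(\delta(R))=0\quad\text{for all }h\in\kappa(C)^\times.
\end{equation}
At the points over $x=\infty,0,1,\xi^2$, the values of $\delta$ are $1,-1,1-\xi^2,\xi^2-1$. These points do not contribute to (\ref{eqn:weil}).

Let $P$ be any other closed point of the $x$-line. If $P$ is inert in $C$, the point $R$ above it does not contribute, since $\epsilon(\delta(R))=\epsilon(d_1(P)^2)=0$. Suppose that $P$ splits, so that $x(P)d_1(P)d_2(P)$ is a square. If $x(P)$ has order $j\neq0$ at a place above $\xi=\pm1$, this square has order $j$ or $3j$ there. Hence $j$ is always even, and
$$\epsilon(d_1(P))=\epsilon(d_2(P)).$$
Denote this common value by $\epsilon_P$. Equation (\ref{eqn:weil}) becomes
$$\sum_{P\text{ split}}\ord_P(\Nm h)\,\epsilon_P=0.$$

Assume that $f=n_1n_2\Nm h$ with $n_i\in N_i$. If $\epsilon_P\ne0$, then neither $d_1(P)$ nor $d_2(P)$ is a square, so $n_1$ and $n_2$ have even order at $P$. We may thus replace $\Nm h$ by $f$ in the last sum. The only term left comes from $x=-\xi$. This point is split, as $d_3=-\xi^2(1+\xi)^2$ there, and it contributes $\epsilon(-1-\xi)=1$. This is a contradiction.
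\end{proof}

\subsection*{Quaternion algebras}

\begin{prop}\label{prop:quat}
Let $d_1,d_2,d_3\in E^\times$ be independent modulo squares, and let $f\in E^\times$ with $f\notin N_1N_2N_3$. Then there are an extension $K/E$ and a quaternion algebra
$$Q\simeq(d_1,s_1)\simeq(d_2,s_2)\simeq(d_3,s_3),\qquad s_i\in K^\times,$$
over $K$ such that $f\notin D(n_Q)$.
\end{prop}
\begin{proof}
Over $E(t)$, put $p=t^2-d_1d_2$ and $Q=(d_1,p)$. Since $(d_1d_2,p)$ is split, $Q\simeq(d_2,p)$. Write $n_Q=\langle1\rangle\perp n'$, and let $K$ be the function field over $E(t)$ of the quadric defined by
$$\psi=n'\perp\langle d_3\rangle.$$
Over $K$ the form $n'$ represents $d_3$, so $Q_K\simeq(d_3,s_3)$ for some $s_3$. Suppose that $n_Q$ represents $f$ over $K$. Put
$$E_3=E(\sqrt{d_3}),\qquad E'=E(\sqrt{d_1d_2}),\qquad L=E_3E'.$$

\emph{Step 1.} We claim that there is $m\in E_3(t)^\times$, with norm $\Nm m\in E(t)$, such that
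\begin{equation}\label{eqn:symbol}
(d_1,p,f\Nm m)=0\in\rH^3(E(t),\bZ/2\bZ).
\end{equation}
The Pfister form $\theta=n_Q\perp fn_Q$ is hyperbolic over $K$. If it is hyperbolic over $E(t)$, take $m=1$. Otherwise $\theta$ is anisotropic, and so is $\psi$ by (F4). Both represent $d_1$, so $\psi$ is a subform of $\theta$ by (F6). Cancelling $n'$, we get $d_3=a^2+fb$ with $a\in E(t)$ and $b$ a value of $n_Q$. Here $b\ne0$, as $d_3$ is not a square. Then $m=a+\sqrt{d_3}$ has norm $-fb$, and (\ref{eqn:symbol}) holds.

Multiplying $m$ by squares and by elements of $E(t)^\times$ does not affect (\ref{eqn:symbol}). We may therefore take $m$ to be a square-free polynomial, prime to its conjugate $\bar m$. It is then prime to $p$, which is irreducible over $E_3$. Put $\mu=m(\sqrt{d_1d_2})\in L^\times$.

\emph{Step 2.} Let $P$ be a monic irreducible factor of $m$. Then $P\bar P$ is irreducible over $E$, divides $\Nm m$ exactly once, and has residue field $E_3[t]/(P)$. The residue of (\ref{eqn:symbol}) at $P\bar P$ shows that $Q$ splits over this field. Also, $p$ is a square in the completion at infinity. Consequently, the only possible residue of
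$$(d_1,p,m)\in\rH^3(E_3(t),\bZ/2\bZ)$$
is $(d_1,\mu)\in\Br(L)$, at $p=0$. By Faddeev's reciprocity law \cite[\S6.9]{GS} its corestriction to $E_3$ vanishes. Thus
$$\Nm_{L/E_3}\mu=\alpha^2-d_1\beta^2,\qquad \alpha,\beta\in E_3.$$
This conic has infinitely many points, so we may arrange that $c=\tr_{L/E_3}\mu+2\alpha$ is non-zero. The identity $c\mu=(\mu+\alpha)^2-d_1\beta^2$ gives $(d_1,\mu)=(d_1,c)$ in $\Br(L)$. Corestricting,
$$(d_1,\Nm_{L/E'}\mu)=(d_1,\Nm_{E_3/E}c)\in\Br(E').$$

\emph{Step 3.} The residue of (\ref{eqn:symbol}) at $p=0$ is $(d_1,f\Nm_{L/E'}\mu)=0$. By Step 2, the algebra $(d_1,h)$ splits over $E'$, where $h=f\Nm_{E_3/E}c$. So $\langle1,d_1,h,hd_2\rangle$ is isotropic over $E'$, which is its discriminant extension. If this form were anisotropic over $E$, it would contain a multiple of $\langle1,d_1d_2\rangle$. The complement would have trivial discriminant and be isotropic, a contradiction. Hence it is isotropic over $E$, which means that $h\in N_1N_2$. Then $f\in N_1N_2N_3$, contrary to our assumption.
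\end{proof}

\subsection*{Notes on the literature}
Products of three norm groups occur in the counterexamples to local-global principles of Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS}, which also rest on reciprocity laws. They occur as well in the work of Merkurjev and Scavia on Massey products \cite{MS}. The map $\delta$ is the classical $2$-descent homomorphism. Proposition~\ref{prop:quat} was suggested by the description of degree-three invariants of a torus, in terms of torsors under the dual torus, due to Blinstein and Merkurjev \cite{BM}. The proofs above do not depend on these papers.

\section{Stably Pfister forms that are not multiplicative}
\label{sect:exam}

We prove Theorem~\ref{theo:main}(4), starting with $n=4$.

\subsection*{The group}
Let $\mu_2^2\rtimes C_2\subset\OO_2$ be the group of signed permutation matrices. Put
$$\Gamma=\bigl((\mu_2^2\times\mu_2^2)\rtimes C_2\bigr)\times\mu_2,$$
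where $C_2$ exchanges the two coordinates in each copy of $\mu_2^2$. This group has order $64$ and class two. Sending $(a,b,\sigma,\epsilon)\in\Gamma$ to
$$(a,\sigma),\qquad(b,\sigma),\qquad(ab,\sigma)$$
defines three orthogonal planes $U_1,U_2,U_3$. Let $\delta_i=\det U_i$, and let $\gamma$ be the projection to the last factor. The character group of $\Gamma$ is generated by $\delta_1,\delta_2,\delta_3,\gamma$. The representations
$$U_1\oplus\delta_1,\qquad U_2\oplus\delta_2,\qquad M=U_3\oplus(U_3\otimes\gamma)$$
give an embedding
$$\Gamma\subset\SO_3\times\SO_3\times\SO_4=\PGL_2\times\PGL_2\times\SO_4.$$

Let $R_1,\ldots,R_4$ be the standard representations of the factors of $\SL_2^4$. Give $M_{ij}=\Hom(R_i,R_j)$ the quadratic form $\det$. These are orthogonal representations of $\cG=\SL_2^4/\mu_2$, the quotient by the diagonal $\mu_2$. Identify $M$ with $M_{34}$. The isogeny
$$\cG\ra\PGL(R_1)\times\PGL(R_2)\times\SO(M_{34})$$
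has central kernel $Z=\{(\pm1,\pm1,1,1)\}$. Let $G\subset\cG$ be the preimage of $\Gamma$, of order $2^8$ and class at most three. Define
$$(V,q)=M_{34}\perp M_{14}\perp M_{32}\perp M_{12}.$$
The four summands are the eigenspaces of $Z$, with $V_0=M_{34}$.

\begin{prop}\label{prop:group}
The group $G$ acts faithfully on $\bP(V)$, the form $(V,q)$ is stably Pfister, and every quadratic character of $G$ factors through $\Gamma$.
\end{prop}
\begin{proof}
An element of $G$ acting as a scalar on $V$ has all four components central. Its image in $\Gamma$ is trivial on $U_1\oplus\delta_1$ and $U_2\oplus\delta_2$, so lies in the last factor. Being scalar on $M$, the image is trivial. Thus the element lies in $Z$, and must be $1$.

Twisting by a torsor $T$ respects composition of maps and turns $M_{11}$ into a quaternion algebra $A$ with its norm form. Choose $e_i\in\tw{T}{M_{1i}}$ with $c_i=\det(e_i)\ne0$. The map $\alpha\mapsto e_j\alpha e_i^{-1}$ shows that
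\begin{equation}\label{eqn:Mij}
\tw{T}{M_{ij}}\simeq c_ic_j\,n_A.
\end{equation}
Hence $\tw{T}{q}\simeq\langle c_1,c_3\rangle\otimes\langle c_2,c_4\rangle\otimes n_A$ is general Pfister.

The element of $\Gamma$ with $a=(-1,-1)$ and all other entries trivial has order two in $\PGL(R_1)$, is trivial in $\PGL(R_2)$, and acts on $M$ as $-1$. Any lift to $G$ has square $(-1,1,1,1)$. By symmetry $(1,-1,1,1)$ is also a square, so quadratic characters are trivial on $Z$.
\end{proof}

\subsection*{A twist that does not represent one}
An invariant form defining the same $G$-quadric is isomorphic to $V\otimes\eta$ for a quadratic character $\eta$. Indeed, isomorphisms of quadrics are linear, and two linear lifts of a projective representation differ by a character.

\begin{prop}\label{prop:bad}
For every quadratic character $\eta$ of $G$, some twist of $V\otimes\eta$ does not represent $1$. In particular, $V\otimes\eta$ is not equivariantly multiplicative.
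\end{prop}
\begin{proof}
Take $E,d_i,f$ as in Proposition~\ref{prop:three} and $K,Q,s_i$ as in Proposition~\ref{prop:quat}. Since $f\notin D(n_Q)$, the form $n_Q$ is anisotropic.

A quadratic \'etale algebra $L=K[\sqrt u]$ and an element $w\in L^\times$ determine a torsor under $\mu_2^2\rtimes C_2$. If $\tr(w)\neq0$, it twists the standard plane into
$$\tr_{L/K}\langle w\rangle\simeq\tr(w)\,\pf{u\Nm(w)}.$$
Likewise, $(L,w_1,w_2)$ and a class in $K^\times/K^{\times2}$ determine a $\Gamma$-torsor, for which $U_1,U_2,U_3$ correspond to $w_1,w_2,w_1w_2$. Let $S$ be the $\Gamma$-torsor given by
$$u=x,\qquad w_1=s_1\Bigl(1+\frac1{\sqrt x}\Bigr),\qquad w_2=s_2\Bigl(1+\frac\xi{\sqrt x}\Bigr),\qquad\gamma(S)=s_3.$$
Modulo squares,
$$x\Nm(w_1)=d_1,\qquad x\Nm(w_2)=d_2,\qquad x\Nm(w_1w_2)=d_3,$$
while $\tr(w_i)=2s_i$ and $\tr(w_1w_2)=2s_1s_2(x+\xi)/x$. Therefore
$$\tw{S}{U_1}\simeq s_1\pf{d_1},\qquad\tw{S}{U_2}\simeq s_2\pf{d_2},\qquad\tw{S}{U_3}\simeq s_1s_2f\pf{d_3}.$$
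For $i=1,2$, the twist of $U_i\oplus\delta_i$ is the pure norm form of $(d_i,s_i)\simeq Q$. As $s_1,s_2\in D(n_Q)=\Sim(n_Q)$, we also have
$$\tw{S}{M}\simeq s_1s_2f\,\pf{d_3,s_3}\simeq f\,n_Q.$$

Let $Q_i$ be the twist of $\End(R_i)$ by $S$. We have just seen that $Q_1\simeq Q_2\simeq Q$. The algebras $Q_3$ and $Q_4$ are the components of the even Clifford algebra of $\tw{S}{M}$ \cite[\S15.B]{KMRT}, so they too are isomorphic to $Q$. The obstruction to lifting $S$ to $G$ lies in $\rH^2(K,Z)$. Its two components are the Brauer classes of the twists of $\End(M_{14})$ and $\End(M_{32})$, namely $[Q_1]+[Q_4]$ and $[Q_3]+[Q_2]$. Both vanish, so $S$ lifts to a $G$-torsor $T$.

By Proposition~\ref{prop:group}, $\eta$ is trivial on $Z$ and $\eta(T)$ lies in the group of square classes generated by $d_1,d_2,d_3,s_3$. All of these are values of $n_Q$. So the $Z$-invariant summand $M\otimes\eta$ of $V\otimes\eta$ twists to $fn_Q$, which does not represent $1$. By (\ref{eqn:Mij}), all four summands twist to multiples of the anisotropic form $n_Q$. By (F5), the central twist (\ref{eqn:central}) of $V\otimes\eta$ does not represent $1$. It is then neither Pfister nor hyperbolic, and Proposition~\ref{prop:crit} applies.
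\end{proof}

This settles the case $n=4$. For $n>4$, let $G\times C_2^{n-4}$ act on $V\otimes k[C_2^{n-4}]$. The action on the projective space is faithful, and the form is stably Pfister. Tensoring with a character of the second factor does not change the representation. The proof of Proposition~\ref{prop:bad} applies, using the torsor induced from $T$ and the central subgroup $Z\times C_2^{n-4}$. In all cases the class is exactly three, by Theorem~\ref{theo:main}(3). This completes the proof of Theorem~\ref{theo:main}. \qed

\subsection*{Birational consequences}
Stable linearizability and stable birational equivalence of quadrics are detected on $2$-Sylow subgroups \cite[Th.~10.2]{DR}, \cite[Prop.~6.20]{HT}. For quadric threefolds with generically free actions, stable linearizability is even equivalent to the existence of a fixed point for each abelian subgroup \cite[Th.~4.1]{CTZ}. Our example shows that in higher dimensions the Sylow subgroup cannot be replaced by its abelian subgroups, or by its subgroups of class two.

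\begin{coro}
The group $G$ of order $2^8$ acts generically freely on the smooth quadric
$$Y=\{q=x_0^2\}\subset\bP(V\oplus\mathbf 1)=\bP^{16}.$$
The action is stably linearizable for every subgroup of class at most two, but there is no equivariant rational map to $Y$ from a representation of $G$.
\end{coro}
\begin{proof}
A twist $\tw{T}{Y}$ has a rational point, and is then rational, if and only if $\tw{T}{q}$ represents $1$. For subgroups of class at most two this holds for all $T$, by parts (1) and (3) of Theorem~\ref{theo:main}. Stable linearizability follows from \cite[Th.~1.1]{DR}. An equivariant rational map from a representation of $G$ would give a rational point on every twist, contradicting Proposition~\ref{prop:bad}.
\end{proof}

\begin{rema}
The rank and the nilpotency class in our example are the smallest possible. We do not know whether the order $2^8$ is.
\end{rema}

\end{document}
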